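\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dv}{div}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\title{On the zero-temperature limit of stealthy hyperuniform gases
and its distance to the mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The standard model of a stealthy hyperuniform point process is the
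zero-temperature limit of a gas with a band-limited pair potential. Simulations
and mode counting predict that this limit is a generic, disordered ground state
whenever the fraction $\chi$ of constrained degrees of freedom is below $1/2$.
We show that this phase diagram fails in every dimension: on an interval of
values starting at $\chi=3/8$, the neighbourhoods of crystals with two particles
per site outweigh all regular ground states. On the line, $3/8$ is an exact
transition point, and above it the limit is a lattice with two particles per
site. For small $\chi$ we prove that the predicted fluid exists and is locally
close to a Poisson process, with bounds uniform in the volume and the
temperature. In the plane, its mean quadratic Wasserstein cost per point is
asymptotic to $\log(1/\chi)/4\pi$.
\end{abstract}

\section{Introduction}

The transport cost from a point process to its mean measures how evenly the
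points are spread. If $\mu$ counts $N$ independent uniform points on a square
two-dimensional torus of area $N$, then
\begin{equation}\label{eq:AKT}
 \E[W_2^2(\mu,\mathrm{Leb})]\sim \frac{N\log N}{4\pi}.
\end{equation}
The order is due to \cite{AKT} and the constant to \cite{AST}. Butez, Dallaporta
and Garc\'ia-Zelada \cite{BDG} proved that the logarithm disappears under a
hyperuniformity condition on the moments of the number of points in squares; see
also \cite{LY,HL}. These theorems start from a process whose fluctuations are
known. For a model defined by an interaction, one must first find out what the
process is.

The strongest form of hyperuniformity is stealthiness: the Fourier transform of
the configuration vanishes in a punctured ball around the origin. Stealthy
configurations are the ground states of bounded pair potentials whose Fourier
transform is positive on that ball and zero outside it \cite{FPSS,Suto}. They
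are usually far from unique. The distinguished way to choose one is to let the
temperature tend to zero in the Gibbs measure. The ground states obtained in
this way are called \emph{entropically favoured}, and they are the reference
model of disordered hyperuniform matter \cite{TZS,ZST1,Torquato}.

The model has one parameter, $\chi=M/(2dN)$, where $M$ is the number of real
constraints and $dN$ the number of coordinates. For $\chi<1/2$ there are fewer
constraints than coordinates. The accepted picture is that the entropically
favoured states then form a manifold of dimension $dN-M$, that they are
disordered, that they approach an ideal gas as $\chi\to0$, and that they
crystallize at $\chi=1/2$ \cite{TZS,ZST1,Torquato,MT}. This picture rests on
simulations and on a harmonic approximation.

Is it correct, and how far is the resulting process from its mean? We prove the
following.
\begin{itemize}
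\item The threshold $1/2$ is wrong in every dimension. On an interval of values
above $3/8$, the zero-temperature limit gives no mass to the ground states at
which the constraints are independent. Equipartition of energy fails there, even
if the thermodynamic limit is taken first. In high dimension this already
happens above $1/4+O(1/d)$.
\item On the line, $3/8$ is a sharp transition point. Between $3/8$ and $1/2$
the limit is a lattice with two particles on each site.
\item For small $\chi$, in every dimension, the limit exists, is the predicted
measure, and is locally close to a Poisson process, uniformly in $N$.
\item For small $\chi$ in the plane, \eqref{eq:AKT} holds with $\log N$ replaced
by $\log(1/\chi)$.
\end{itemize}
The first two statements come from counting modes around clustered
configurations. The third needs more, because the Gibbs weight of a ground state
blows up where the constraints become dependent. We control this through an
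inequality for oscillatory integrals with a band-limited phase.

Section \ref{sec:background} defines the model and Section \ref{sec:results}
states the results. Section \ref{sec:applications} works them out in particular
dimensions, and Section \ref{sec:comments} discusses earlier work and what
remains open. The proofs occupy Sections \ref{sec:proofs} and
\ref{sec:transport} and the appendix.

\section{Background}\label{sec:background}

\subsection{Stealthy potentials and their Gibbs measures}

Let $d\ge1$, $L\ge2\pi$ and $\T=(\R/L\Z)^d$. As in \cite{ZST1}, the unit of
length is chosen so that the constrained frequencies are
\[
 \Omega=\{k\in(2\pi/L)\Z^d:\ 0<|k|\le1\},\qquad M=\#\Omega .
\]
Let $\cP_R$ be the space of real trigonometric polynomials on $\T$ with
frequencies of norm at most $R$. Let $\cE$ be the subspace of $\cP_1$ of
functions with mean zero. It has dimension $M$. We give it the scalar product of
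$L^2(\T)$ and write $\Pi$ for the orthogonal projection onto it.

For $x\in\T^N$ put $\mu=\sum_i\delta_{x_i}$ and $F(x)=\Pi\mu$, so that
$\langle F(x),h\rangle=\sum_i h(x_i)$ for $h\in\cE$. The energy is
\[
 H(x)=\frac12\|F(x)\|^2=\frac1{2L^d}\sum_{k\in\Omega}
 \Big|\sum_{i=1}^N e^{\mathrm i k\cdot x_i}\Big|^2 .
\]
Up to a constant, this is the energy of the pair potential
$L^{-d}\sum_{k\in\Omega}e^{\mathrm ik\cdot y}$. With $\P_0$ the uniform law on
$\T^N$, define
\[
 Z_\beta=\E_0[e^{-\beta H}],\qquad
 \mathrm d\P_\beta=Z_\beta^{-1}e^{-\beta H}\,\mathrm d\P_0,\qquad
 \rho=\frac N{L^d},\qquad \chi=\frac M{2dN}.
\]
We have $M\asymp L^d$ and $\chi\asymp1/\rho$. Unless otherwise stated, the
constants $c,C>0$ depend only on $d$ and may change from line to line.

We use Bernstein's inequality and the Plancherel--P\'olya inequality. The latter
says that, for $g\in\cP_R$, $p\in\{1,2\}$, a multi-index $\alpha$, and sets $Q$
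of bounded diameter such that each unit ball meets boundedly many of them,
\begin{equation}\label{eq:PP}
 \sum_Q\sup_Q|\partial^\alpha g|^p\le C\int_\T|g|^p .
\end{equation}
Here $C$ depends on $R$, $\alpha$ and the two bounds, but not on $L$. Both
inequalities follow by writing $g$ as its convolution with a fixed Schwartz
function.

\subsection{Regular and singular ground states}

A \emph{ground state}, or stealthy configuration, is a zero of $F$. It is
\emph{regular} if $\rank DF(x)=M$, and \emph{singular} otherwise. The regular
ground states form a manifold of dimension $dN-M$. On it, consider the measure
\[
 \det(DF\,DF^{\mathsf T})^{-1/2}\,\mathrm d\mathcal H^{dN-M}.
\]
When its mass is finite and nonzero, we call its normalization
$\P_{\mathrm{reg}}$. The harmonic approximation predicts that
$\P_\beta\to\P_{\mathrm{reg}}$ and that $Z_\beta$ is of order
$\beta^{-M/2}=\beta^{-\chi dN}$. The second prediction is equipartition: the
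mean energy is about $\chi dN/\beta$.

If a ground state exists, then $Z_\beta$ decays at most polynomially, so every
limit point of $\P_\beta$ as $\beta\to\infty$ is carried by ground states.

\begin{lemma}\label{lem:laplace}
Fix $L$ and $N$. Suppose that $\beta^{M/2}Z_\beta$ stays between two positive
constants as $\beta\to\infty$, and that no limit point of $\P_\beta$ charges the
singular ground states. Then $\P_\beta\to\P_{\mathrm{reg}}$.
\end{lemma}

Indeed, on the open set $\{\rank DF=M\}$, the coarea formula shows that
$(\beta/2\pi)^{M/2}e^{-\beta H}\mathrm dx$ converges vaguely to the measure
displayed above. Every limit point of $\P_\beta$ is therefore a multiple of that
measure.

\subsection{Wasserstein distance}

For measures of equal mass on $\T$, $W_2^2$ is the infimum of
$\int\mathrm{dist}(y,z)^2$ over their couplings. We identify a density with the
corresponding measure. For a square $S$, the distance $Wb_S$ is defined in the
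same way for the restrictions to $S$, except that mass may be taken from or sent
to $\partial S$. It satisfies the triangle inequality, and
$\sum_S Wb_S^2\le W_2^2$ for disjoint squares \cite{AGT}. We need three known
facts.
\begin{enumerate}
\item[(W1)] For densities of equal mass,
$W_2^2(f,g)\le4(\inf g)^{-1}\|f-g\|_{\dot H^{-1}}^2$ \cite{Peyre}.
\item[(W2)] If $\lambda$ is the uniform law on a product of intervals of length
$\delta$, every probability measure $\nu$ satisfies
$W_2^2(\nu,\lambda)\le C\delta^2\,\mathrm{Ent}(\nu\,|\,\lambda)$, with $C$
universal. This follows from Talagrand's inequality \cite{Talagrand}, since
$\lambda$ is a $\delta$-Lipschitz image of a standard Gaussian law.
\item[(W3)] Let $\nu$ count $n$ independent uniform points in a square $S$ of
side $\delta$, and let $\bar\nu$ be the uniform measure of mass $n$ on $S$. As
$n\to\infty$, both $\E[W_2^2(\nu,\bar\nu)]$ and $\E[Wb_S^2(\nu,\bar\nu)]$ are
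equivalent to $\delta^2\log n/4\pi$ \cite{AST}, \cite[Section 3]{AGT}.
\end{enumerate}

\section{Results}\label{sec:results}

Let $\Delta_d$ be the largest density of a lattice sphere packing in $\R^d$, and
put $\chi_d^*=2^{d-1}\Delta_d/d$. This is the largest value of $\chi$ reached by
lattices. For integers $m\ge1$ and $j\ge2$, define
\[
 \kappa(m,j)=\frac1{2j}\bigg(1+\frac1{dm}\sum_{l=1}^{j-1}(j-l)
 \binom{d+l-1}{l}\bigg).
\]
In particular $\kappa(m,2)=\frac14(1+\frac1m)$ and $\kappa(2,2)=\frac38$.

\begin{theorem}\label{thm:cluster}
Fix $m\ge1$, $j\ge2$ and $0<\bar\chi<\chi_d^*/m$, and write
$\kappa=\kappa(m,j)$. For every large $L$ there is $N=N(L)$, with
$\chi\to\bar\chi$ as $L\to\infty$, such that the following hold.
\begin{enumerate}
\item For all $\beta\ge1$ we have $Z_\beta\ge C^{-N}\beta^{-\kappa dN}$, where
$C$ depends only on $d,m,j,\bar\chi$.
\item Every limit point of $\P_\beta$ as $\beta\to\infty$ is carried by ground
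states with $\rank DF\le2\kappa dN$.
\end{enumerate}
In particular, if $\kappa<\bar\chi$ and $L$ is large, the regular ground states
have probability zero at zero temperature.
\end{theorem}

When $\kappa<\bar\chi$, the rank falls short of $M=2\chi dN$ by a fixed multiple
of $N$. The first assertion is uniform in the volume. Since
$\E_\beta[H]=-\partial_\beta\log Z_\beta$, it gives
\[
 \frac1{dN}\int_1^\beta\E_t[H]\,\mathrm dt\le\kappa\log\beta+C,
\]
whereas equipartition would give $\chi\log\beta$. The failure is thus present in
the thermodynamic limit.

On the line we can identify the limit on both sides of $3/8$.

\begin{theorem}\label{thm:line}
Let $d=1$, let $N$ be even, and suppose that $1/3\le\chi<1/2$. Let
$\beta\to\infty$.
\begin{enumerate}
\item If $\chi<\frac38-\frac1{2N}$, then $\P_\beta\to\P_{\mathrm{reg}}$.
\item If $\chi>\frac38-\frac1{2N}$, then $\mu$ converges in law to
$2\sum_{l=1}^{N/2}\delta_{U+2lL/N}$, with $U$ uniform on $\T$.
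\end{enumerate}
\end{theorem}

The next theorem shows that the predicted fluid exists when $\chi$ is small.

\begin{theorem}\label{thm:fluid}
There are $\chi_0,C>0$, depending only on $d$, such that the following hold for
all $L\ge2\pi$ and $N$ with $\chi\le\chi_0$.
\begin{enumerate}
\item For all $\beta\ge1$ we have $C^{-M}\le(\beta\rho)^{M/2}Z_\beta\le C^M$.
\item As $\beta\to\infty$, $\P_\beta$ converges to
$\P_\infty:=\P_{\mathrm{reg}}$.
\item Let $\beta\in[1,\infty]$ and $C\chi\le\varepsilon\le1/2$. Under
$\P_\beta$, using extra randomness, one can split the configuration as
$\mu=\mu'+\mu''$ so that $\E[\mu''(\T)]\le2\varepsilon N$, and so that the law
of $\mu'$ has density at most $(C/\varepsilon)^M$ with respect to the Poisson
process of intensity $(1-\varepsilon)\rho$. For $\varepsilon=1/2$, $\mu'$ and
$\mu''$ have the same law.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:poisson}
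Let $\chi\le\chi_0$ and $\beta\in[1,\infty]$. For every cube $B\subset\T$, the
total variation distance between $\mu|_B$ and a Poisson process of intensity
$\rho$ on $B$ is at most
\[
 C\sqrt{\rho|B|\,\chi\log(1/\chi)} .
\]
\end{corollary}

The ground states therefore look Poissonian in windows holding up to about
$1/(\chi\log(1/\chi))$ particles, although they are rigid in windows holding
many more than $1/\chi$. The same scale governs the transport cost.

\begin{theorem}\label{thm:transport}
Let $d=2$. As $\chi\to0$, uniformly in $L\ge2\pi$,
\[
 \E_\infty[W_2^2(\mu,\rho)]=(1+o(1))\,\frac{L^2}{4\pi}\log\frac1\chi .
\]
After rescaling to unit density, the mean cost is
$(1+o(1))N\log(1/\chi)/4\pi$.
\end{theorem}

For fixed small $\chi$ the cost is linear in $N$, which is the optimal order
studied in \cite{BDG}. For fixed $M$ we have $1/\chi\asymp N$, and we recover
the right-hand side of \eqref{eq:AKT}.

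The main analytic input for Theorem \ref{thm:fluid} is the following inequality.
For $h\in\cE$ put $\Phi_h=\log(1+|\nabla h|^2)$.

\begin{proposition}\label{prop:osc}
For every $s_0\ge1$ there is $\gamma=\gamma(d,s_0)>0$ with the following
property. For every $h\in\cE$ there is a measurable set $G\subset\T$ such that
$\int_G\Phi_h\ge\frac12\int_\T\Phi_h$ and, for every cube $Q\subset\T$ with side
in $[1,s_0]$,
\[
 \bigg|\frac1{|Q|}\int_Qe^{\mathrm ih}\bigg|
 \le\exp\bigg(-\gamma\int_{G\cap Q}\Phi_h\bigg).
\]
\end{proposition}

\begin{remark}
Insert an even weight $V(k)>0$ in the sum defining $H$. For fixed $L$ and $N$
the new energy lies between two constant multiples of $H$. This changes the
estimates used for $\beta\to\infty$ only by constants, and the coarea formula
gives the same $\P_{\mathrm{reg}}$. So all statements about the limit
$\beta\to\infty$ hold for every such $V$. In the ranges of Theorems
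\ref{thm:line} and \ref{thm:fluid} the limit does not depend on $V$, as observed
numerically in \cite{ZST1}.
\end{remark}

\section{Application to some specific dimensions}\label{sec:applications}

Call a value $\bar\chi$ \emph{singular} if $\kappa(m,j)<\bar\chi<\chi_d^*/m$ for
some $m$ and $j$, so that the last conclusion of Theorem \ref{thm:cluster}
applies.

\subsection{Low dimensions}
With $m=j=2$, every value in $(3/8,\chi_d^*/2)$ is singular. The right endpoint
is $1/2$ on the line, $\pi/(4\sqrt3)=0.4534\ldots$ in the plane, and
$0.4936\ldots$ in space. The interval is nonempty in every dimension. Indeed,
Ball's bound $\Delta_d\ge2(d-1)\zeta(d)2^{-d}$ \cite{Ball92} gives
$\chi_d^*>3/4$ for all $d\ge2$.

\subsection{Dimension 24}
The Leech lattice gives $\chi_{24}^*>674$. Take $j=5$, so that
$\kappa=\frac1{10}+\frac{23746}{240m}$, and let $m$ be the largest integer below
$674/\bar\chi$. For $\bar\chi\le1/2$ we get $\kappa\le0.1+0.148\,\bar\chi$.
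Hence every value in $[0.12,1/2]$ is singular.

\subsection{High dimensions}
Klartag's bound $\Delta_d\ge cd^22^{-d}$ \cite{Klartag} allows $m\asymp d$. With
$j=2$, every value in $(1/4+C/d,1/2]$ is then singular for large $d$. More
generally, $\kappa(m,j)=1/(2j)+O_j(d^{j-2}/m)$. So if $2^d\Delta_d$ grows faster
than every power of $d$, each fixed $\bar\chi>0$ is singular in all large
dimensions.

\subsection{The infinite-volume fluid}
Fix a large $\rho$ and let $L\to\infty$. Ground states have at most $C\rho$
points in each unit cube (Step 1 of Section \ref{sec:fluid}), so the laws
$\P_\infty$ are tight. Every limit point is a stationary point process on
$\R^d$. It satisfies the bound of Corollary \ref{cor:poisson}, and it is
stealthy: $\int f\,\mathrm d\mu=\rho\int f$ almost surely, for every Schwartz
function $f$ with Fourier support in the unit ball.

\section{Related results and comments}\label{sec:comments}

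The canonical ensemble of stealthy ground states was studied in \cite{TZS,ZST1},
after the one-dimensional work \cite{FPSS}. S\"ut\H o \cite{Suto} showed that
lattices of high enough density, and their unions, are ground states. Doubled
lattices are special cases of his, and our contribution concerns their Gibbs
weight. The mechanism is the order by disorder of frustrated magnets, where
states with many quartic modes can dominate a manifold of ground states; see in
particular Moessner and Chalker \cite{MC}. Hessian mode counting was used in
\cite{ZST2} to compare stealthy phases for $\chi>1/2$. We have not found the
transition at $3/8$ in the literature.

Our results do not conflict with the simulations of \cite{ZST1}. The clustered
states gain $d(\chi-\kappa)\log\beta$ per particle, and this has to overcome a
term of order one. Near $3/8$ the temperatures required are extremely low.

Ghosh and Lebowitz \cite{GL} proved that stealthy processes have bounded holes
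and bounded local density, and we use their test-function argument. Stealthy
processes are constructed in \cite{Bjorklund}, the largest possible gap in
dimensions $8$ and $24$ is treated in \cite{CCV}, and the finiteness of all
transport costs is shown in \cite{LK}. These works do not describe the Gibbs
measure. A ground state is also an equal-weight quadrature rule. Such rules
exist when $N\ge CM$ \cite{BRV,GG}. Fourier analysis and local limit theorems
were used to find them, and related combinatorial structures, in
\cite{Peled,KLP}. Theorem \ref{thm:fluid}(1) is a bound of this kind with $M$
proportional to $N$. The use of good points in Proposition \ref{prop:osc}
follows ideas of Kovrijkine \cite{Kov} and of Donnelly and Fefferman \cite{DF}.
What we need in addition is that the good points carry a fixed share of
$\int\Phi_h$.

Several questions remain open. For $d\ge2$ we prove that the selected ground
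states are singular, but we do not identify them or show that they have Bragg
peaks, and $3/8$ need not be the first transition. Theorem \ref{thm:line} takes
$\beta\to\infty$ at fixed $N$ and does not cover $\chi_0<\chi<1/3$. Finally,
Theorem \ref{thm:fluid} does not exclude very weak Bragg peaks. On the line they
are in fact forced by bounded fluctuations \cite{AGL}, so excluding them
requires an argument specific to $d\ge2$.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:cluster}}

We put $m$ particles near each site of a lattice and ask the clusters to have
almost the same moments of order less than $j$. In this proof the constants may
depend on $m,j,\bar\chi$.

\step{Step 1 -- The lattice.}
Let $\omega_d$ be the volume of the unit ball. A densest lattice with minimal
distance $1$ has covolume $\omega_d/(2d\chi_d^*)$. Since $m\bar\chi<\chi_d^*$, a
dilate $\Gamma$ of it has minimal distance greater than $1$ and covolume
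$\omega_d/(2dm\bar\chi)$. Round a basis of $\Gamma$ to $(2\pi/L)\Z^d$, and call
the resulting lattice $\Gamma_L$. For large $L$ it contains no element of
$\Omega$. The set
\[
 \Lambda=\{a\in\T:\ k\cdot a\in2\pi\Z\text{ for all }k\in\Gamma_L\}
\]
has $n=\mathrm{covol}(\Gamma_L)(L/2\pi)^d$ points, whose mutual distances are at
least $c$. Moreover,
\begin{equation}\label{eq:lattice}
 \sum_{a\in\Lambda}h(a)=0\qquad\text{for all }h\in\cE .
\end{equation}
Take $N=mn$. Since $M\sim\omega_d(L/2\pi)^d$, we have $\chi\to\bar\chi$.

\step{Step 2 -- The clusters.}
Let $\eta=\eta_0\beta^{-1/(2j)}$, with $\eta_0\le1$ so small that the cubes
$a+[-\eta_0,\eta_0]^d$, $a\in\Lambda$, are disjoint. For
$\xi\in([-\eta,\eta]^d)^m$ and $1\le|\alpha|<j$, put
$p_\alpha(\xi)=\sum_{i\le m}\xi_i^\alpha$. The range of $p_\alpha$ is covered by
$3m\beta^{(j-|\alpha|)/(2j)}$ intervals of length $\beta^{-1/2}$. There are
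$\binom{d+l-1}{l}$ multi-indices of degree $l$. By the pigeonhole principle,
there are numbers $q_\alpha$ and a set $X$ of clusters such that
\[
 |p_\alpha-q_\alpha|\le\beta^{-1/2}\ \text{ on }X,\qquad
 |X|\ge c\,\eta^{dm}\prod_{1\le|\alpha|<j}\beta^{-(j-|\alpha|)/(2j)}
 \ge c\,\beta^{-\kappa dm}.
\]
Consider the configurations made of one cluster from $X$ at each site. Their
probability under $\P_0$ is at least
\[
 \frac{N!}{(m!)^n}\,\frac{|X|^n}{L^{dN}}\ge C^{-N}\beta^{-\kappa dN}.
\]

\step{Step 3 -- Their energy.}
Let $x$ be such a configuration and let $h\in\cE$ have norm $1$. Taylor's
formula gives
\[
 \langle F(x),h\rangle=\sum_{a\in\Lambda}\Big(mh(a)+\sum_{1\le|\alpha|<j}
 \frac{q_\alpha}{\alpha!}\partial^\alpha h(a)\Big)
 +O\Big(\beta^{-1/2}\sum_{a\in\Lambda}\max_{|\alpha|\le j}\
 \sup_{a+[-1,1]^d}|\partial^\alpha h|\Big).
\]
The first sum vanishes by \eqref{eq:lattice}, because $\cE$ is stable under
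differentiation. The error is at most $C\sqrt{N/\beta}$, by the Cauchy--Schwarz
inequality and \eqref{eq:PP}. Hence $\beta H(x)\le CN$, which proves the first
assertion.

\step{Step 4 -- The rank.}
Fix $L$. Near a point where $\rank DF\ge r$, one can use $r$ components of $F$
as local coordinates. A neighbourhood of that point thus contributes
$O(\beta^{-r/2})$ to $Z_\beta$. If $r>2\kappa dN$, this is $o(Z_\beta)$, so no
limit point of $\P_\beta$ charges the neighbourhood. \qed

\subsection{Proof of Theorem \ref{thm:line}}

Here $N$ is fixed and the constants may depend on it and on $L$. Put
$n=M/2=\chi N$ and $D=N-2n-1\ge1$. The first case of the theorem is $D>N/4$ and
the second is $D<N/4$. A nonzero element of $\cE$ has at most $2n$ zeros,
counted with multiplicity.

\step{Step 1 -- The ground states.}
The Fej\'er kernel of degree $n$ is nonnegative, has mean $1$, and equals $n+1$
at the origin. Summing it over a ground state shows that each site carries at
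most $N/(n+1)<3$ particles. So a ground state has some number $s\le N/2$ of
double sites, and $N-s$ sites in all. If $h\in\cE$ is orthogonal to the range of
$DF$, then $h'$ vanishes at all the sites. The ground state is therefore regular
when $s\le D$.

\step{Step 2 -- The weight of a neighbourhood.}
Fix a ground state with $s>D$, and put $q=s-D$. Nearby, write the $s$ close
pairs as $c_i\pm\sqrt{y_i}$ with $y_i\ge0$, and call the positions of the other
particles centres as well. The map $F$ is analytic in the $N-s$ centres and in
$y_1,\dots,y_s$. Up to a constant and the labelling of each pair, $\P_0$ becomes
$\prod_iy_i^{-1/2}\,\mathrm dy\,\mathrm dc$.

Choose all the centres but one, and any $q$ of the variables $y_i$. These are
$2n$ variables, and the derivative of $F$ with respect to them is invertible at
the ground state. To see this, let $h$ be orthogonal to its range. Then $h'$
vanishes at all sites but one, and $h''$ vanishes at $q$ double sites. Since
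$\sum_ih'(x_i)=0$, the function $h'$ also vanishes at the last site. It thus has
$N-s+q=2n+1$ zeros, and $h=0$. It follows that, on a small box $\mathcal V$ in
the coordinates $(c,y)$, the map $F$ is uniformly bi-Lipschitz in the chosen
variables when the others are fixed.

Split $\mathcal V$ according to the order of the $y_i$, and choose the $q$
largest. Let $w$ be the maximum of the other $D$. If $\|F\|\le\eta$, each chosen
variable is confined to an interval of length $C\eta$. Each chosen $y_i$ is at
least $w$, so its integral against $y_i^{-1/2}$ is at most
$C\eta\max(w,\eta)^{-1/2}$. Consequently
\begin{equation}\label{eq:local}
 \P_0\big(\mathcal V\cap\{\|F\|\le\eta,\ w<\delta\}\big)
 \le C\eta^{2n}\int_0^\delta\max(w,\eta)^{-q/2}\,w^{D/2-1}\,\mathrm dw .
\end{equation}
Integrating against $\beta\eta e^{-\beta\eta^2/2}\mathrm d\eta$, we find that
$\mathcal V$ contributes $O(\beta^{-\lambda_s}\log\beta)$ to $Z_\beta$, where
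\[
 \lambda_s=\min\Big(n,\ \frac{N-1}2-\frac s4\Big).
\]
This bound also holds near ground states with $s\le D$, which are regular.

\step{Step 3 -- The case $D>N/4$.}
Now $s<2D$, that is, $q<D$. By \eqref{eq:local}, the set
$\mathcal V\cap\{w<\delta\}$ contributes at most $C\delta^{(D-q)/2}\beta^{-n}$.
By compactness, $Z_\beta\le C\beta^{-n}$. The regular $N$-gon is a regular
ground state, so $Z_\beta\ge c\beta^{-n}$. By Step 1, every singular ground
state in $\mathcal V$ has $w=0$. Letting $\delta\to0$, we see that no limit
point charges these states, and Lemma \ref{lem:laplace} applies.

\step{Step 4 -- The case $D<N/4$.}
The doubled regular $N/2$-gon is a ground state, since $n<N/2$. Let its first
centre be arbitrary, let the others lie within $\eta=\beta^{-1/2}$ of their
positions in the polygon, and let all $y_i\le\eta$. Then $\|F\|\le C\eta$, so
\[
 Z_\beta\ge c\,\eta^{N/2-1+N/4}=c\,\beta^{-\lambda_{N/2}},\qquad
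 \lambda_{N/2}=\frac{3N}8-\frac12<n .
\]
We have $\lambda_s>\lambda_{N/2}$ for $s<N/2$. Hence every limit point is
carried by ground states with $s=N/2$.

View the sites of such a state as $N/2$ points of the unit circle. Their power
sums of orders $1,\dots,n$ vanish, and so do their elementary symmetric
functions $e_1,\dots,e_n$, by Newton's identities. On the unit circle
$|e_{N/2-l}|=|e_l|$, and $n\ge N/4$. So $e_l=0$ for $0<l<N/2$, and the sites
form a regular polygon. Rotation invariance identifies the limit. \qed

\subsection{Proof of Theorem \ref{thm:fluid}}\label{sec:fluid}

Since $\chi\asymp1/\rho$, we may assume that $\rho$ exceeds any given constant.
For the upper bound we write $e^{-\beta H}$ as a Fourier integral and use
Proposition \ref{prop:osc}. For the lower bound we move the particles along
band-limited vector fields.

\step{Step 1 -- Cells.}
Let $\psi_0$ be a real even Schwartz function with $\psi_0(0)\ne0$ and Fourier
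support in the ball of radius $1/2$. Choose $A\ge2\pi$ so large that
$\varphi^-(y)=(1-4|y|^2/A^2)\psi_0(y)^2$ has positive integral. Let $\varphi^+$
be a probability density proportional to $\psi_0(\theta y)^2$, with $\theta\le1$
so small that $\varphi^+\ge c$ on the ball of radius $4A\sqrt d$. We periodize
both functions, and they then belong to $\cP_1$.

Divide $\T$ into $n=\max(1,\lfloor L/A\rfloor)^d\asymp M$ equal cubes, called
cells. Their side lies in $[2\pi,2A]$. If $n>1$ and $z_Q$ is the centre of the
cell $Q$, then $\varphi^-(\cdot-z_Q)\le C1_Q$. Therefore
\[
 C\mu(Q)\ge\rho\int\varphi^-+(\varphi^-*F)(z_Q).
\]
Call $Q$ \emph{full} if $\mu(Q)\ge c_0\rho$, with $c_0\le1$ small, and let $b$
be the number of cells that are not full. At the centre of such a cell
$|\varphi^-*F|\ge c\rho$. By \eqref{eq:PP},
\begin{equation}\label{eq:holes}
 H\ge c\rho^2b .
\end{equation}
If $n=1$ the only cell is full, so \eqref{eq:holes} holds as well. In a ground
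state all cells are full. Also $\varphi^+*\mu=\rho$ there, so that
$\mu(Q)\le C\rho$ for every cell.

\step{Step 2 -- An integral over $\cE$.}
We claim that, for $a$ larger than a constant,
\begin{equation}\label{eq:BL}
 \int_\cE\exp\Big(-a\int_\T\Phi_h\Big)\mathrm dh\le(C/a)^{M/2}.
\end{equation}
Change variables to $w=(-\Delta)^{1/2}h$. This costs a factor
$\prod_{k\in\Omega}|k|^{-1}\le C^M$. We can write
$\partial_lh(y)=\sqrt\tau\,\langle w,\theta_l(y)\rangle$ with unit vectors
$\theta_l(y)\in\cE$, where $\tau=M/(dL^d)\asymp1$ by the cubic symmetry of
$\Omega$.

Take a regular grid in $\T$ with mesh $\delta<\pi$. Riemann sums over any
translate $Y$ of this grid are exact for $(\partial_lh)^2$. Hence
\[
 \sum_{y\in Y}\sum_{l=1}^d\delta^d\tau\;\theta_l(y)\otimes\theta_l(y)
 =\mathrm{Id}_\cE .
\]
We have $\Phi_h\ge d^{-1}\sum_l\log(1+(\partial_lh)^2)$. By Jensen's inequality,
the integrand in \eqref{eq:BL} is at most the average over $Y$ of
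\[
 \prod_{y\in Y}\prod_{l=1}^d f(\langle w,\theta_l(y)\rangle)^{\delta^d\tau},
 \qquad f(t)=(1+\tau t^2)^{-a/(d\tau)} .
\]
The geometric Brascamp--Lieb inequality \cite{Ball89} states that
$\int\prod f(\langle w,\theta_i\rangle)^{c_i}\mathrm dw\le(\int f)^{\sum c_i}$
whenever $\sum c_i\,\theta_i\otimes\theta_i=\mathrm{Id}$ with unit vectors
$\theta_i$. Here the weights add up to $M$ and $\int f\le Ca^{-1/2}$. This
proves \eqref{eq:BL}.

\step{Step 3 -- Smoothing by uniform points.}
Suppose that the $x_i$ are independent, and that each is either deterministic or
uniform in a cell. Suppose that all but $b$ of the cells contain at least $m$ of
the uniform points, where $m$ is larger than a constant. We claim that, for
$\beta\ge1/2$,
\begin{equation}\label{eq:smoothing}
 \E[e^{-\beta H}]\le\Big(\frac C{m\beta}\Big)^{M/2}(Cm\beta)^{Cmb}.
\end{equation}
Let $\mathcal D$ be the union of the $b$ exceptional cells. Start from
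\[
 e^{-\beta H(x)}=(2\pi\beta)^{-M/2}\int_\cE e^{-\|h\|^2/2\beta}
 \prod_ie^{\mathrm ih(x_i)}\,\mathrm dh .
\]
Put $a=\gamma m$. By independence and Proposition \ref{prop:osc},
\[
 \Big|\E\prod_ie^{\mathrm ih(x_i)}\Big|
 \le\exp\Big(-\frac a2\int_\T\Phi_h+a\int_{\mathcal D}\Phi_h\Big).
\]
For $T\ge1$ we have $\log(1+t)\le\log T+t/T$. Taking $T=2a\beta$ and using
$\|\nabla h\|\le\|h\|$, we get
\[
 a\int_{\mathcal D}\Phi_h\le a|\mathcal D|\log(2a\beta)+\frac{\|h\|^2}{2\beta}.
\]
The last term cancels the Gaussian factor, and \eqref{eq:BL} gives
\eqref{eq:smoothing}.

\step{Step 4 -- The lower bound on $Z_\beta$.}
We show that $Z_\beta\ge c^M(\beta\rho)^{-M/2}$ for $\beta\ge1$.

\step{Substep 4.1 -- A good event.}
Let $\mathcal G$ be the event that
\begin{equation}\label{eq:good}
 \Big|\int f\,\mathrm d(\mu-\rho)\Big|\le C_1\sqrt\rho\,\|\nabla f\|_{L^1}
 \qquad\text{for all }f\in\cP_4 .
\end{equation}
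We claim that $\P_0(\mathcal G)\ge c^M$ for a suitable constant $C_1$.

Order the cells $Q_1,\dots,Q_n$ so that consecutive cells are adjacent. Put
$\bar n=N/n\asymp\rho$ and $S_l=\sum_{i\le l}(\mu(Q_i)-\bar n)$. At least
$\bar n^{(n-1)/2}$ vectors of cell counts satisfy $\max_l|S_l|\le\sqrt{\bar n}$.
Write the multinomial law as independent Poisson variables conditioned on their
sum. By Stirling's formula, each of these vectors has probability at least
$(c/\sqrt{\bar n})^n\sqrt N$. Their total probability is thus at least $c^n$.

Condition on such a vector, and let $\nu_l$ be $\mu|_{Q_l}$ minus the uniform
measure of the same mass on $Q_l$. Dirac masses are bounded in the dual of the
Sobolev space $H^d(Q_l)$, so the squared norm of $\nu_l$ in that dual has mean
at most $C\rho$. By Markov's inequality and independence, all these norms are at
most $C\sqrt\rho$ with conditional probability at least $2^{-n}$. If $f_l$ is
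the average of $f$ on $Q_l$, summation by parts gives
\[
 \int f\,\mathrm d(\mu-\rho)=\sum_l\int(f-f_l)\,\mathrm d\nu_l
 +\sum_{l<n}S_l(f_l-f_{l+1}).
\]
Applying \eqref{eq:PP} to $\nabla f$ yields \eqref{eq:good}, and the claim
follows. Testing \eqref{eq:good} with translates of $\varphi^+$ shows that
$\mu(Q)\le C\rho$ for every cell on $\mathcal G$.

\step{Substep 4.2 -- Moving the particles.}
Fix $x\in\mathcal G$. Let $\psi$ be the periodization of a real even Schwartz
function whose Fourier transform equals $1$ on the unit ball and vanishes
outside the ball of radius $2$. Give $\mathcal U=(\cP_2)^d$ the supremum norm.
Its dimension is at most $CM$.

By \eqref{eq:good}, the Hahn--Banach theorem and convolution with $\psi$, there
is $v_0\in\mathcal U$ with $\|v_0\|_\infty\le C\sqrt\rho$ and
$\langle F(x),h\rangle=\int v_0\cdot\nabla h$ for all $h\in\cE$. For
$u\in\mathcal U$, put $x^u_i=x_i+u(x_i)$, and define $R(u),T(u)\in\mathcal U$ by
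\[
 R(u)=\frac1\rho\int_0^1\sum_i\psi\big(\cdot-x_i-tu(x_i)\big)u(x_i)\,\mathrm dt
 -\psi*u,\qquad T(u)=u+\frac{v_0}\rho+R(u).
\]
Since $\psi*\nabla h=\nabla h$, we have
$\sum_i(h(x_i^u)-h(x_i))=\rho\int(u+R(u))\cdot\nabla h$. Hence
\begin{equation}\label{eq:linear}
 F(x^u)=-\rho\,\Pi\dv T(u).
\end{equation}
We have $R(0)=0$. For $\|u\|_\infty\le1$, the decay of $\psi$ and the bound
$\mu(Q)\le C\rho$ give
\[
 (DR(u)v)(y)=\frac1\rho\int\psi(y-z)v(z)\,\mathrm d(\mu-\rho)(z)
 +O(\|u\|_\infty\|v\|_\infty).
\]
The components of the integrand belong to $\cP_4$. By \eqref{eq:good} and
Bernstein's inequality, the first term is at most $C\rho^{-1/2}\|v\|_\infty$.

Let $\mathcal B_r$ be the ball of radius $r=C_2\rho^{-1/2}$ in $\mathcal U$,
where the constant $C_2$ is such that $\|v_0\|_\infty/\rho\le r/4$. For large
$\rho$ we have $\|DR\|\le1/2$ on $\mathcal B_r$. By the contraction principle,
$T$ is injective on $\mathcal B_r$ and its image contains $\mathcal B_{r/4}$.
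Moreover $|\det DT|\le(3/2)^{\dim\mathcal U}$. With \eqref{eq:linear}, this
gives
\begin{equation}\label{eq:average}
 \frac1{|\mathcal B_r|}\int_{\mathcal B_r}e^{-\beta H(x^u)}\,\mathrm du
 \ge\frac{c^M}{|\mathcal B_{r/4}|}\int_{\mathcal B_{r/4}}
 e^{-\beta\rho^2\|\Pi\dv w\|^2/2}\,\mathrm dw .
\end{equation}

\step{Substep 4.3 -- Conclusion.}
The linear map $\Pi\dv$ sends $\mathcal B_{r/4}$ into the ball of radius
$r_0=rL^{d/2}$ in $\cE$. Cover this ball by $(3r_0/\eta)^M$ balls of radius
$\eta=r_0(\beta\rho)^{-1/2}$. The preimage $\mathcal S$ of one of them fills at
least a fraction $(\eta/3r_0)^M$ of $\mathcal B_{r/4}$. For
$w_0\in\mathcal S$, the set $(\mathcal S-w_0)/2$ lies in $\mathcal B_{r/4}$, and
$\|\Pi\dv w\|\le\eta$ on it. Since $\beta\rho^2\eta^2\le CM$, the right-hand
side of \eqref{eq:average} is at least $c^M(\beta\rho)^{-M/2}$.

For $u\in\mathcal B_r$, the map $x\mapsto x^u$ is a diffeomorphism of $\T^N$,
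because $\|\nabla u\|_\infty\le Cr$. On $\mathcal G$, the logarithm of its
Jacobian is at least
\[
 \sum_i\dv u(x_i)-CNr^2\ge-C\sqrt\rho\,rL^d-CNr^2\ge-CM,
\]
by \eqref{eq:good} and $\int\dv u=0$. Thus
$Z_\beta\ge c^M\E_0[1_{\mathcal G}\,e^{-\beta H(x^u)}]$ for every
$u\in\mathcal B_r$. Averaging over $u$ proves the lower bound.

\step{Step 5 -- The splitting and the upper bound.}
Let $1\le\beta<\infty$, and put $m=c_0\varepsilon\rho/2$. This exceeds any given
constant if the constant in $\varepsilon\ge C\chi$ is large enough. Given $x$,
mark each particle independently with probability $\varepsilon$. Condition the
marks on the event $\mathcal A$ that every full cell has at least $m$ marked and
at least $m$ unmarked particles. Let $\mu''$ be the marked part and $\mu'$ the
unmarked part.

By Chebyshev's inequality, the condition in each cell has probability at least
$1/2$. Hence $\E[\mu''(\T)]\le2\varepsilon N$ and
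$\P(\mathcal A\,|\,x)\ge2^{-n}$. For $\varepsilon=1/2$ the construction is
symmetric in the two parts. Let $\widetilde\E$ denote expectation for
independent uniform particles with unconditioned marks. For $f\ge0$,
\eqref{eq:holes} gives
\[
 \E[f(\mu')]\le2^nZ_\beta^{-1}\,\widetilde\E\big[f(\mu')1_{\mathcal A}\,
 e^{-c\beta\rho^2b}\,e^{-\beta H/2}\big].
\]
Condition on the marks, on the cell of each particle, and on the positions of
the unmarked particles. This determines $\mu'$, $b$ and $\mathcal A$. The marked
particles remain independent and uniform in their cells, so \eqref{eq:smoothing}
applies with $\beta/2$. Since $m\le\rho$ and $\beta\ge1$, we have
$(Cm\beta)^{Cmb}e^{-c\beta\rho^2b}\le1$ for large $\rho$. We obtain
\begin{equation}\label{eq:domination}
 \E[f(\mu')]\le Z_\beta^{-1}\Big(\frac C{\varepsilon\beta\rho}\Big)^{M/2}\,
 \widetilde\E[f(\mu')].
\end{equation}
Taking $f=1$ and $\varepsilon=1/2$ gives the upper bound in the first assertion.

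Under $\widetilde\E$, the configuration $\mu'$ consists of a binomial number of
independent uniform points. Its density with respect to the Poisson process of
intensity $(1-\varepsilon)\rho$, at a configuration of $k$ points, is
\[
 \frac{\P(\mathrm{Poisson}(\varepsilon N)=N-k)}{\P(\mathrm{Poisson}(N)=N)}
 \le C\varepsilon^{-1/2}.
\]
Together with \eqref{eq:domination} and Step 4, this proves the third assertion
for finite $\beta$.

\step{Step 6 -- Zero temperature.}
A configuration and its marks take values in the compact space
$\T^N\times\{0,1\}^N$. The third assertion therefore passes to every limit point
of their joint law as $\beta\to\infty$.

Take $\varepsilon=1/2$. By Step 4, $H\to0$ in probability, so all cells are full
with probability tending to one, by \eqref{eq:holes}. In the limit there are
thus at least $mn\ge M$ unmarked particles, and their law is absolutely
continuous. The functionals $h\mapsto\partial_lh(y)$ span the dual of $\cE$. By
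analyticity, they already span it when $y$ ranges over almost any given set of
$M$ points. Hence $\rank DF=M$ almost surely under every limit point. Lemma
\ref{lem:laplace} gives the second assertion, and with it the third for
$\beta=\infty$. \qed

\subsection{Proof of Corollary \ref{cor:poisson}}

Apply Theorem \ref{thm:fluid}(3) with $\varepsilon=C\chi$. The torus contains at
least $L^d/(2^d|B|)$ disjoint translates of $B$, and $\mu$ has the same law in
each. Relative entropy with respect to a Poisson process is superadditive over
disjoint sets. So, on average over these translates, the restriction of $\mu'$
has relative entropy at most $C|B|\log\rho$, and $\mu''$ has at most $C|B|$
points in expectation. Changing the intensity from $(1-\varepsilon)\rho$ to
$\rho$ costs at most $C|B|$ in total variation. By Pinsker's inequality, the
distance is at most $C|B|+C\sqrt{|B|\log\rho}$. Since it is also at most $1$ and
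$\rho\chi\asymp1$, the result follows. \qed

\section{Proof of Theorem \ref{thm:transport}}\label{sec:transport}

Put $\ell=\log\rho=\log(1/\chi)+O(1)$. Tile $\T$ by equal squares $S$ of side
$\delta\asymp\ell^{-1/6}$. Let $\bar\nu$ denote the measure obtained from $\nu$
by spreading its mass uniformly in each square. Call a random distance
\emph{negligible} if its second moment is $O(L^2\ell^{2/3})$. Recall that, in a
ground state, $\mu(S)\le C\rho$, $\varphi^+*\mu=\rho$, and all cells are full.

\step{Step 1 -- The numbers of points.}
Let $\lambda=\rho\delta^2/2$ and $I(k)=k\log(k/\lambda)-k+\lambda$. If $P$ is a
Poisson variable of mean $\lambda$, Chernoff's bound gives
$\P(I(P)>t)\le2e^{-t}$, and so $\E[e^{I(P)/2}]\le3$. Use Theorem
\ref{thm:fluid}(3) with $\varepsilon=1/2$. By Jensen's inequality, each half
$\mu'$ satisfies
\[
 \E\sum_SI(\mu'(S))\le2\log\big(C^M3^{L^2/\delta^2}\big)\le CL^2\delta^{-2}.
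\]
For $k\le C\rho$ we have $I(k)\ge c(k-\lambda)^2/\rho$. Adding the two halves,
we obtain
\begin{equation}\label{eq:counts}
 \E\sum_S(\mu(S)-\rho\delta^2)^2\le C\rho L^2\delta^{-2}.
\end{equation}

\step{Step 2 -- Resampling.}
From now on, split $\mu=\mu'+\mu''$ with $\varepsilon=C\chi$. Then
$\E[\mu''(\T)]\le CL^2$, and $\mu'$ has relative entropy at most $CL^2\ell$ with
respect to a Poisson process. Condition on the numbers $\mu'(S)$, and apply (W2)
and the chain rule for entropy. We get a configuration $\nu'$ with the same
numbers, whose points are independent and uniform in their squares given these
numbers, and such that
\[
 \E[W_2^2(\mu',\nu')]\le C\delta^2L^2\ell .
\]
Put $\nu=\nu'+\overline{\mu''}$, so that $\bar\nu=\bar\mu$. Since
$W_2^2(\mu'',\overline{\mu''})\le2\delta^2\mu''(\T)$, the distance
$W_2(\mu,\nu)$ is negligible.

\step{Step 3 -- The large scales.}
Put $g=\varphi^+*\bar\mu$. All cells are full, so $g\ge c\rho$. By the triangle
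inequality,
\[
 W_2(\bar\mu,\rho)\le W_2(\bar\mu,g)+W_2(g,\varphi^+*\nu)
 +W_2(\varphi^+*\nu,\varphi^+*\mu).
\]
The last term is at most $W_2(\nu,\mu)$. For the first, use (W1), the bound
$|1-\widehat{\varphi^+}(k)|\le C|k|$, and \eqref{eq:counts}:
\[
 \E[W_2^2(\bar\mu,g)]\le\frac C\rho\,\E\|\bar\mu-\rho\|_{L^2}^2
 \le CL^2\delta^{-4}.
\]
For the second, note that $\varphi^+*\nu-g=\varphi^+*(\nu'-\overline{\nu'})$.
Given the numbers $\mu'(S)$, this is a sum of at most $N$ independent centred
terms. Each has $\dot H^{-1}$ norm at most $C\delta$, because
$\|\varphi^+(\cdot-y)-\varphi^+(\cdot-z)\|_{\dot H^{-1}}\le C|y-z|$. By (W1),
the second moment is at most $CN\delta^2/\rho=CL^2\delta^2$. Thus
$W_2(\bar\mu,\rho)$ is negligible, and it remains to estimate
$W_2(\nu,\bar\nu)$.

\step{Step 4 -- The small scales.}
Transport $\nu'$ inside each square and leave $\overline{\mu''}$ in place. By
(W3) and $\mu'(S)\le C\rho$,
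\[
 \E[W_2^2(\nu,\bar\nu)]\le(1+o(1))\frac{L^2\ell}{4\pi}.
\]
Conversely, sending the mass of $\overline{\mu''}$ to $\partial S$ gives
\[
 Wb_S(\nu',\overline{\nu'})\le Wb_S(\nu,\bar\nu)+2\delta\,\mu''(S)^{1/2}.
\]
Hence $(\sum_SWb_S^2(\nu',\overline{\nu'}))^{1/2}$ is at most
$W_2(\nu,\bar\nu)$ plus a negligible term. By \eqref{eq:counts} and the bound on
$\E[\mu''(\T)]$, the expected fraction of squares with $\mu'(S)<\rho\delta^2/4$
tends to zero. Since $\log(\rho\delta^2/4)\sim\ell$, (W3) gives
\[
 \E\sum_SWb_S^2(\nu',\overline{\nu'})\ge(1-o(1))\frac{L^2\ell}{4\pi}.
\]
This proves the theorem. \qed

\section{Appendix: Proof of the oscillation inequality}

We first show that most of $\int\Phi_h$ comes from points at which $|\nabla h|$
is comparable to its maximum over a complex neighbourhood. Put
$\Psi(t)=\log(1+e^{2t})$. This function is convex and increasing, and
$\Psi(t+s)\le e^{2s}\Psi(t)$ for $s\ge0$.

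\begin{lemma}\label{lem:subharmonic}
Let $r\ge1$. Let $v$ be subharmonic on $\mathbb C$ and $L$-periodic, with $e^v$
continuous and $v(z)-|\mathrm{Im}\,z|$ bounded above. For $x\in\R$ put
$v^\sharp(x)=\sup_{|z-x|\le r}v(z)$. Then, for $K\ge2r$,
\[
 \int_{\{v^\sharp>v+K\}}\Psi(v)\le\frac{C_r}K\int\Psi(v),\qquad
 \int\Psi(v^\sharp)\le C_r\int\Psi(v).
\]
The integrals are over $\R/L\Z$, and $C_r$ depends only on $r$.
\end{lemma}

\begin{proof}
Fix $t\in\R$ and put $f=(v-t)_+$. Let $P_y$ be the Poisson semigroup, acting on
the restriction of $f$ to $\R$, and let $\sigma=(-\partial_x^2)^{1/2}f$. The
function $f-|\mathrm{Im}\,z|$ is subharmonic and bounded above in each
half-plane. Therefore
\[
 f(x+\mathrm iy)\le\tilde f(x+\mathrm iy):=P_{|y|}f(x)+|y| .
\]
Equality holds on $\R$, so $\tilde f$ inherits the sub-mean value property
there. It is harmonic elsewhere, and hence subharmonic. Its Laplacian is
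$2(1-\sigma)\otimes\delta_{y=0}$, which shows that $\sigma\le1$. Consequently
$P_yf+y$ is nondecreasing in $y\ge0$. Writing $g=P_rf$, we get
\begin{equation}\label{eq:majorant}
 f^\sharp(x)\le r+\sup_{|x'-x|\le r}g(x').
\end{equation}

Let $m_t$ be the measure of $\{f>0\}$ in $\R/L\Z$. Since $f\ge0$, we have
$f-P_yf\le y1_{\{f>0\}}$. The left-hand side has mean zero, so
$\|f-P_yf\|_1\le2ym_t$. Letting $y\to0$, we see that $\sigma$ is a measure of
total variation at most $2m_t$. By \eqref{eq:majorant},
\[
 f^\sharp(x)-f(x)-r\le|g(x)-f(x)|+r|g'(x)|+r\int_{x-r}^{x+r}|g''| .
\]
The first term has $L^1$ norm at most $2rm_t$. The third has $L^1$ norm at most
$Crm_t$, because $g''=\partial_yP_y\sigma|_{y=r}$. Up to sign, $g'$ is the
conjugate function of $P_r\sigma$. By Kolmogorov's theorem, the second term has
weak $L^1$ norm at most $Crm_t$. On $\{v>t\}$ we have
$f^\sharp-f=v^\sharp-v$. For $K\ge2r$, it follows that
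\[
 |\{v>t,\ v^\sharp>v+K\}|\le\frac{Cr}K\,|\{v>t\}| .
\]
Integrating against $\Psi'(t)\,\mathrm dt$ proves the first inequality.

For the second, apply Jensen's inequality to \eqref{eq:majorant}. The Poisson
kernel at height $r$ changes by a factor of at most $3$ under a shift of length
at most $r$. Thus
\[
 \Psi(v^\sharp)\le3e^{2r}P_r\big[\Psi(\max(v,t))\big].
\]
Integrate, and let $t\to-\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:osc}]
We may assume $h\ne0$. The constants may depend on $d$ and $s_0$.

\step{Step 1 -- Good points.}
Take $r=2s_0$. On $\mathbb C^d$, define $u_0=\log|\nabla h|$ and
\[
 u_l(z)=\sup_{|w|\le r}u_{l-1}(z+we_l),\qquad 1\le l\le d .
\]
These functions are plurisubharmonic. In each variable they satisfy the
hypotheses of Lemma \ref{lem:subharmonic}, unless they are identically
$-\infty$, in which case there is nothing to prove. Let $B_l\subset\T$ be the
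set where $u_l>u_{l-1}+K$. The lemma and Fubini's theorem give
\[
 \int_{B_l}\Psi(u_0)\le\int_{B_l}\Psi(u_{l-1})
 \le\frac CK\int_\T\Psi(u_{l-1})\le\frac CK\int_\T\Psi(u_0).
\]
Note that $\Psi(u_0)=\Phi_h$. Let $G$ be the set of points outside
$\bigcup_lB_l$ at which $\nabla h\ne0$. For a large constant $K$ we have
$\int_G\Phi_h\ge\frac12\int_\T\Phi_h$. For $x\in G$, we have
$|\nabla h|\le e^{dK}|\nabla h(x)|$ on the polydisc of radius $r$ centred at
$x$.

\step{Step 2 -- Decay at a good point.}
Consider the holomorphic functions $g$ on the open polydisc of radius $r$ that
are real on $\R^d$ and satisfy $g(0)=0$, $|\nabla g(0)|=1$ and
$|\nabla g|\le e^{dK}$. Consider also the closed cubes $Q\ni0$ with side in
$[1,s_0]$. By Montel's theorem, the pairs $(g,Q)$ form a compact family. No $g$
in it is constant on an open set. We claim that, for some $\gamma_1>0$,
\begin{equation}\label{eq:decay}
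 I(\lambda):=\bigg|\frac1{|Q|}\int_Qe^{\mathrm i\lambda g}\bigg|
 \le(1+\lambda^2)^{-\gamma_1}\qquad\text{for all }\lambda\ge0 .
\end{equation}
By compactness, the variance of $g$ on $Q$ is bounded below, so
$I(\lambda)\le1-c\lambda^2$ for small $\lambda$. Also by compactness,
$I(\lambda)$ stays away from $1$ when $\lambda$ ranges over a compact subset of
$(0,\infty)$.

For large $\lambda$, compactness gives an integer $k$ such that, at each point
of $[-s_0,s_0]^d$, some derivative of $g$ of order between $1$ and $k$ has
modulus at least $c$. This remains true, with $c/2$, on a ball of fixed radius
around the point. For $\phi$ smooth and supported in such a ball, van der
Corput's lemma \cite[Chapter VIII, Proposition 5]{Stein} gives
\[
 \Big|\int e^{\mathrm i\lambda g}\phi\Big|
 \le C\lambda^{-1/k}\big(\|\phi\|_\infty+\|\nabla\phi\|_1\big),\qquad\lambda\ge1,
\]
with $C$ uniform over the family. Use a partition of unity, and approximate
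$1_Q$ by smooth functions with uniformly bounded variation. This yields
$I(\lambda)\le C\lambda^{-1/k}$. The three ranges together prove
\eqref{eq:decay}.

\step{Step 3 -- Conclusion.}
For $x\in G\cap Q$, apply \eqref{eq:decay} with $\lambda=|\nabla h(x)|$ and
$g=(h(x+\cdot)-h(x))/\lambda$. We get
\[
 -\log\bigg|\frac1{|Q|}\int_Qe^{\mathrm ih}\bigg|\ge\gamma_1\Phi_h(x).
\]
Integrating over $G\cap Q$ proves the proposition, with
$\gamma=\gamma_1s_0^{-d}$.
\end{proof}

\end{document}
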